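\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textit{(\roman*)},leftmargin=*}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal geometric flows with sign-changing kernels]{Convergence of nonlocal geometric flows with~sign-changing~kernels}
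\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlocal curvature flows whose kernel changes sign, as it does in dislocation dynamics. Such flows have no comparison principle. If hyperplanes are linearly stable, we prove that all weak solutions of the rescaled flows converge to an anisotropic mean curvature motion up to its first singular time. We then prove convergence to the level-set solution for all times, through arbitrary singularities and in every dimension. This holds for kernels that have positive power-law tails, have positive integral on every affine hyperplane, and include a strong enough short-range attraction. The hyperplane condition cannot be dropped. Both results apply to the Peierls--Nabarro kernel with a core energy. The main tool is a class of barriers that depend on the recent history of the solution.
\end{abstract}

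\maketitle

\section{Introduction}

In this paper we derive anisotropic mean curvature motion as a large scale limit of nonlocal flows that do not preserve inclusions between sets.

Let $d\ge2$ and let $K\colon\Rd\to\R$ be an even, integrable kernel. For a measurable set $E$ we write $\tilde\chi_E:=2\cdot\one_E-1$. The \emph{nonlocal curvature} of $E$ and the associated flow are
\begin{equation}\label{eq:flow}
H_K(E,x):=-(K*\tilde\chi_E)(x),\qquad V=-H_K(E(t),x),
\end{equation}
where $V$ is the outer normal velocity of $\partial E(t)$.

Alvarez, Hoch, Le Bouar, and Monneau \cite{AHLM} introduced this law to describe a dislocation line that moves in its slip plane under the Peach--Koehler force. Their kernel has zero mean, so it changes sign and the comparison principle fails. Well-posedness is known for short times \cite{AHLM,BLM}, or when a forcing term gives the velocity a sign \cite{ACM}. Weak solutions exist for all times, but uniqueness may fail for equations of this type \cite{BCLM}.

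On scales much larger than its core, a dislocation is expected to move by line tension. To state this precisely, suppose that $K$ decays at least like $|x|^{-d-1-s}$, with $s\in[0,1)$. Dislocations correspond to $s=0$. We set $K_\ep(x):=\ep^{-d}K(x/\ep)$ and
\[
\sigma_\ep:=\begin{cases}1&\text{if }s>0,\\ |\log\ep|&\text{if }s=0,\end{cases}
\qquad
\lambda_\ep:=\frac{\ep^s}{\sigma_\ep},
\]
and we consider the rescaled flows
\begin{equation}\label{eq:epsflow}
V=-H_\ep(E(t),x),\qquad H_\ep:=\frac1{\ep\sigma_\ep}H_{K_\ep}.
\end{equation}
Their formal limit is
\begin{equation}\label{eq:limflow}
V=-H_0(E(t),x),\qquad H_0:=\tr\big(M_K(\nu)\nabla\nu\big),
\end{equation}
where $\nu$ is the outer unit normal and $M_K$ is the matrix defined in \eqref{eq:MK}.

For \emph{nonnegative} kernels this limit is well understood. Da Lio, Forcadel, and Monneau \cite{DFM} proved it for $s=0$, after replacing the negative part of the physical kernel by a Dirac mass. Cesaroni and Pagliari \cite{CP}, whose paper is our starting point, proved it for $s>0$ and for kernels that may be singular at the origin. Further results are in \cite{CDNP,DKP}. All these proofs use the comparison principle for the nonlocal flow. Without it much less is known. For instance, Bonnetier, Bretin, and Chambolle \cite{BBC} prove consistency of a threshold scheme with a sign-changing kernel, and Fonseca, Ginster, and Wojtowytsch \cite{FGW} obtain the line tension limit of an $L^2$ gradient flow of space curves under the assumption that the approximating curves stay regular. To our knowledge, convergence of \eqref{eq:epsflow} for sign-changing kernels was open even while the limit is smooth.

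The regularity that we require of $K$ is listed in Section \ref{sec:K}, and weak solutions are recalled in Section \ref{sec:weak}. They are described by functions $u_\ep$ that are positive inside the evolving set and negative outside.

Our first result has no pointwise sign assumption. Under the linearization of \eqref{eq:flow} at the hyperplane $e^\perp$, the Fourier mode $\xi\in e^\perp$ is damped at the rate $2m_e(\xi)$, where
\[
m_e(\xi):=\int_{e^\perp}K(z)\big(1-\cos(\xi\cdot z)\big)\de z .
\]
We call $K$ \emph{stable} if, for all $e\in\Sd$,
\begin{equation}\label{eq:stable}
m_e(\xi)>0\ \text{ for }\xi\ne0,\qquad M_K(e)>0\ \text{ on }e^\perp,\qquad\int_{e^\perp}K(z)\de z>0 .
\end{equation}
The last two conditions say that the first does not degenerate as $\xi\to0$ or $\xi\to\infty$.

\begin{theorem}\label{thm:smooth}
Let $K$ be a stable kernel as in Section \ref{sec:K}, and let $E(t)$, $t\in[0,T]$, be a smooth family of compact sets solving \eqref{eq:limflow}. There exist $C,\ep_0>0$ with the following property. If $\ep<\ep_0$ and $u_\ep$ is any weak solution to \eqref{eq:epsflow} with $\{u_\ep(0,\cdot)>0\}=\inter E(0)$ and $\{u_\ep(0,\cdot)\ge0\}=E(0)$, then
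\[
u_\ep(t,x)\,\tilde\chi_{E(t)}(x)>0\qquad\text{whenever } t\in[0,T]\text{ and }\dist(x,\partial E(t))\ge C\lambda_\ep .
\]
\end{theorem}

A simple closed plane curve that moves by \eqref{eq:limflow} stays smooth until it shrinks to a point \cite{CZ}, so the theorem covers the whole life of a dislocation loop. It also yields every smooth, even, uniformly elliptic anisotropy (Example \ref{ex:all}), which is impossible with nonnegative kernels when $d\ge3$ \cite{DFM}.

Our second and principal result goes past singularities. The limit is now described by the viscosity solution to the level-set equation
\begin{equation}\label{eq:levelset}
\partial_tu=\tr\Big(M_K\Big(\frac{\nabla u}{|\nabla u|}\Big)\nabla^2u\Big),\qquad u(0,\cdot)=u_0 .
\end{equation}
We replace the positivity of $K$ by two conditions:
\begin{gather}
\int_{e^\perp}K(z+\rho e)\de z>0\qquad\text{for all }e\in\Sd,\ \rho\in\R,\label{eq:radon}\\
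K(x)\ge c|x|^{-d-1-s}\qquad\text{for }|x|\ge R_0,\text{ with some }c,R_0>0.\label{eq:tail}
\end{gather}
A \emph{core kernel} is an even, nonnegative $J\in C_c^\infty(\Rd)$ whose integral on every hyperplane through the origin is positive. It models a short-range core energy, as the local curvature term does in \cite{For}. Its support may be arbitrarily small and need not meet the region where $K$ is negative.

\begin{theorem}\label{thm:global}
Let $K$ be a kernel as in Section \ref{sec:K} that satisfies \eqref{eq:radon} and \eqref{eq:tail}, and let $J$ be a core kernel. There exists $\gamma_0=\gamma_0(K,J)$ such that the following holds for the kernel $K+\gamma J$, for every $\gamma\ge\gamma_0$.

Let $u_\ep$ be any weak solutions to \eqref{eq:epsflow} whose initial data converge uniformly to a datum $u_0$ as in \eqref{eq:datum}, and let $u$ be the viscosity solution to \eqref{eq:levelset}. Then every compact subset of $[0,+\infty)\times\Rd$ on which $u>0$ (resp.\ $u<0$) is contained in $\{u_\ep>0\}$ (resp.\ $\{u_\ep<0\}$) for all small $\ep$.

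In particular, if $\{u=0\}$ has measure zero, then $\one_{\{u_\ep>0\}}\to\one_{\{u>0\}}$ in $L^1_{\rm loc}$.
\end{theorem}

The threshold $\gamma_0$ does not depend on $\ep$, on the data, or on time. When $s=0$ the core energy does not affect the limit flow. Example \ref{ex:PN} shows that both theorems apply to the Peierls--Nabarro kernel with a core energy, and that without one straight dislocations are linearly unstable. Theorem \ref{thm:global} is not a consequence of the negative part being relatively small: if \eqref{eq:radon} is dropped, the conclusion can fail for all large $\gamma$ (Proposition \ref{prop:counter}). We do not know whether the largeness of $\gamma$ could be replaced by stability. Our kernels are smooth, so the singular kernels of \cite{CP} are not included.

The proof of Theorem \ref{thm:smooth} combines an approximate solution of high order with a spectral bound, a scheme that comes from phase-field models \cite{dMS,ABC}. As in \cite{CP}, Theorem \ref{thm:global} is reduced to a comparison with smooth strict supersolutions $D(t)$, in the spirit of De Giorgi's barriers \cite{BN} and of \cite{BS}. The difficulty is that the gap $D(t)\setminus E(t)$, about which nothing is known, may push $E(t)$ outwards at a contact point. By \eqref{eq:radon}, however, this force points inwards on average along the front. We therefore let the barrier yield to it, by a displacement of order $\ep$ which is computed from the gap itself over a time window of length comparable to $\ep^2\sigma_\ep$. The diffusion generated by $J$ performs the averaging within that window. The construction is related to Evans' perturbed test functions \cite{Ev}, but here the corrector depends on the unknown solution and on its past. It requires no regularity of $E(t)$, and no convergence of energies such as the one assumed in \cite{LO} for multiphase threshold dynamics.

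\subsection*{Structure of the paper}
Section \ref{sec:K} contains the assumptions and the examples. In Section \ref{sec:prel} we linearize the nonlocal curvature at a smooth set, and in Section \ref{sec:weak} we discuss weak solutions and barriers. Approximate solutions are built in Section \ref{sec:exp} and used in Section \ref{sec:smooth} to prove Theorem \ref{thm:smooth}. Section \ref{sec:memory} constructs the barriers with memory. Theorem \ref{thm:global} and the counterexample are proved in Section \ref{sec:global}.

\section{Assumptions on the kernel}\label{sec:K}

We write $n:=d-1$ and $\jp x:=(1+|x|^2)^{1/2}$. We fix $s\in[0,1)$ and set
\[
\omega(x):=\jp x^{-d-1-s}.
\]
All our kernels are even, of class $C^\infty$, and satisfy
\begin{equation}\label{eq:symbol}
|\nabla^kK(x)|\le C_k\jp x^{-k}\omega(x)\qquad\text{for all }k\ge0 .
\end{equation}
When $s=0$ we also assume that there are $s'>0$ and a function $K_\infty$, smooth away from $0$ and homogeneous of degree $-d-1$, such that
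\[
|\nabla^k(K-K_\infty)(x)|\le C_k|x|^{-d-1-s'-k}\qquad\text{for }|x|\ge1,\ k\ge0 .
\]
For $e\in\Sd$ we define
\begin{equation}\label{eq:MK}
M_K(e):=\begin{cases}\displaystyle\int_{e^\perp}K(z)\,z\otimes z\de z&\text{if }s>0,\\[3mm]
\displaystyle\int_{e^\perp\cap\Sd}K_\infty(z)\,z\otimes z\de\mathcal H^{d-2}(z)&\text{if }s=0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:stable}
If $K$ is stable, there is $c>0$ such that
\[
m_e(\xi)\ge c\int_{e^\perp}\omega(z)\big(1-\cos(\xi\cdot z)\big)\de z\qquad\text{for all }e\in\Sd,\ \xi\in e^\perp .
\]
\end{lemma}
\begin{proof}
We split the integral at $|z|=1/|\xi|$ and expand the cosine. This gives $m_e(\xi)=\sigma_{|\xi|}\big(\frac12M_K(e)\xi\cdot\xi+o(|\xi|^2)\big)$ as $\xi\to0$. By the Riemann--Lebesgue lemma, $m_e(\xi)\to\int_{e^\perp}K$ as $\xi\to\infty$. Both statements are uniform in $e$ and also hold for the kernel $\omega$. The remaining frequencies form a compact set.
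\end{proof}

\begin{example}[Peierls--Nabarro kernel]\label{ex:PN}
Let $d=2$. In isotropic elasticity, the kernel of the model in \cite{AHLM} with a Peierls--Nabarro core has Fourier transform proportional to $-(\xi_1^2+\beta\xi_2^2)e^{-|\xi|}/|\xi|$, where $1-1/\beta$ is the Poisson ratio and $\beta\in(\frac12,2)$. Up to a positive factor, it is
\[
K_{\rm PN}(x)=(\partial_1^2+\beta\partial_2^2)\jp x^{-1}=\frac{(2-\beta)x_1^2+(2\beta-1)x_2^2-(1+\beta)}{\jp x^5}.
\]
It satisfies our assumptions with $s=0$, as well as \eqref{eq:tail}, and
\[
\int_{e^\perp}K_{\rm PN}(z+\rho e)\de z=2(e_1^2+\beta e_2^2)\frac{\rho^2-1}{(1+\rho^2)^2}.
\]
Taking $\rho=0$, we see that straight lines are linearly unstable at high frequencies. Low frequencies are stable, because $K_\infty>0$. Hence, for any core kernel $J$, the kernel $K_{\rm PN}+\gamma J$ is stable for large $\gamma$.

If $J>0$ on the closed unit disc, then $K_{\rm PN}+\gamma J$ also satisfies \eqref{eq:radon} for large $\gamma$, and Theorem \ref{thm:global} applies. If moreover $J$ is supported in the open disc of radius $\sqrt2$, then $K_{\rm PN}+\gamma J$ changes sign for every $\gamma$. The limit flow is the line tension law of $K_{\rm PN}$, whatever $J$ and $\gamma$ are.
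\end{example}

For $s>0$ we have $M_K=\nabla^2\varphi_K$ on $\Sd$, so that $H_0$ is the first variation of $\int\varphi_K(\nu)\de\Hn$, where
\[
\varphi_K(e):=\frac12\int_{\Rd}K(x)|x\cdot e|\de x=\frac12\int_{\Sd}|\vartheta\cdot e|\Big(\int_0^\infty K(r\vartheta)r^d\de r\Big)\de\vartheta .
\]
The cosine transform is injective on even measures. Thus, if the inner integral is negative for some $\vartheta$, no nonnegative kernel has the same anisotropy.

\begin{example}[Arbitrary anisotropies]\label{ex:all}
Let $\varphi$ be a norm, smooth away from $0$, with $\nabla^2\varphi(e)>0$ on $e^\perp$. Following \cite{BBC}, let $\hat K:=\sqrt\pi\exp(-\varphi^2)$. Then $|\nabla^kK|\le C_k\jp x^{-d-2-k}$, and the identity $\pi|y|=\int_\R(1-\cos ty)t^{-2}\de t$ gives $\varphi_K=\varphi$. The function
\[
\xi\mapsto\int_{e^\perp}K(z)\cos(\xi\cdot z)\de z=\frac1{2\pi}\int_\R\hat K(\xi+te)\de t
\]
is positive, even, and log-concave by Pr\'ekopa's theorem. Its Hessian at $0$ is $-M_K(e)<0$, so $0$ is its only maximum point. Hence $K$ is stable.
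\end{example}

\begin{example}[New anisotropies past singularities]
Let $d\ge3$ and $s>0$, and fix $\vartheta\in\Sd$. Let $\zeta_a$ be an even cutoff function that equals $1$ on the segments $\pm[1,2]\vartheta$ and is supported within distance $a$ of them. Set $K:=\omega-A\zeta_a$, with $A$ so large that $\int_0^\infty K(r\vartheta)r^d\de r<0$ for all $a$. The integral of $\zeta_a$ on any hyperplane is $O(a^{d-2})$, so \eqref{eq:radon} holds for small $a$. If $J$ is a core kernel that vanishes on $\R\vartheta$, Theorem \ref{thm:global} yields an anisotropy that no nonnegative kernel produces.
\end{example}

\section{Preliminaries about the nonlocal curvature}\label{sec:prel}

A \emph{smooth evolution} is a family $D(t)$, $t\in[t_0,t_1]$, of closures of smooth open sets, possibly unbounded, whose boundaries $\Sigma(t)$ are compact and move smoothly. We label the points by $p\in\Sigma:=\Sigma(t_0)$ through the normal flow $p\mapsto p_t\in\Sigma(t)$, so that $\partial_tp_t=V\nu$. We write $\nu_p$ for the outer normal at $p_t$, and we compute gradients of functions on $\Sigma$ in the metric of $\Sigma(t)$. If $|w|\le1$, then $D_w(t)$ is the closed set obtained from $D(t)$ by moving each boundary point $p_t$ to $p_t+\ep w(t,p)\nu_p$.

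The letter $C$ and the symbol $O$ refer to constants that depend only on $d$ and on the kernels, while $C_D$ and $O_D$ may also depend on $D$. We always assume that $\ep$ is small, depending on $D$. In this section and in the next one, $D$ enters only through bounds on finitely many derivatives and on the width of a tubular neighbourhood.

We set
\[
h:=\ep^2\sigma_\ep,\qquad y_{pq}:=\frac{p_t-q_t}\ep,\qquad\Omega_tf(p):=\int_\Sigma\omega(y_{pq})f(q)\de\mu_t(q),
\]
where $\mu_t$ is the pull-back of the measure $\ep^{-n}\Hn$ on $\Sigma(t)$. Writing $\Sigma(t)$ near $p_t$ as a graph of slope at most $1$, we find
\begin{equation}\label{eq:moments}
\Omega_t1\le C,\qquad\int_\Sigma|p_t-q_t|^2\omega(y_{pq})\de\mu_t(q)\le C_Dh .
\end{equation}
Moreover, $\omega(x)\omega(y)\le C\omega(x+y)(\omega(x)+\omega(y))$, and distances and areas change by a factor at most $2$ in a time $\ep$. Therefore
\begin{equation}\label{eq:subconv}
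\Omega_t\Omega_{t'}f\le C\,\Omega_{t'}f\qquad\text{if }f\ge0\text{ and }|t-t'|\le\ep .
\end{equation}
The linearized operator is $L^K_tf:=k_tf-\cK_tf$, where
\[
k_t(p):=2\int_\Sigma K(y_{pq})\,\nu_p\cdot\nu_q\de\mu_t(q),\qquad\cK_tf(p):=2\int_\Sigma K(y_{pq})f(q)\de\mu_t(q).
\]

\begin{lemma}\label{lem:lin}
Let $|r|\le W\le1$, and let $\chi\colon\Rd\to[0,1]$ agree with $\one_{D(t)}$ at distance larger than $\ep W$ from $\Sigma(t)$. Let $g(q)$ and $g^*(q)$ be the integrals over $\rho\in[-1,1]$ of $(\chi-\one_{D(t)})(q_t+\ep\rho\nu_q)$ and of its modulus. Then
\begin{multline*}
K_\ep*(2\chi-1)(p_t+\ep r\nu_p)=-\ep\sigma_\ep H_\ep(D(t),p_t)-k_t(p)r+\cK_tg(p)\\+O\big(W|r|+W\Omega_tg^*(p)\big).
\end{multline*}
\end{lemma}
\begin{proof}
By the divergence theorem,
\[
\frac{\mathrm d}{\mathrm dr}K_\ep*\tilde\chi_{D(t)}(p_t+\ep r\nu_p)=-2\int_\Sigma K(y_{pq}+r\nu_p)\,\nu_p\cdot\nu_q\de\mu_t(q)=-k_t(p)+O(|r|).
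\]
If $f$ is supported within distance $\ep R$ of $\Sigma(t)$, normal coordinates give
\begin{multline}\label{eq:tube}
K_\ep*f(p_t+\ep r\nu_p)\\=\int_\Sigma\int_{-R}^RK(y_{pq}+r\nu_p-\rho\nu_q)f(q_t+\ep\rho\nu_q)\big(1+O_D(\ep|\rho|)\big)\de\rho\de\mu_t(q).
\end{multline}
We apply this with $f=2(\chi-\one_{D(t)})$ and $R=W$. For small $\ep$, the product of the kernel and the Jacobian equals $K(y_{pq})+O(W)\omega(y_{pq})$, and the claim follows.
\end{proof}

Stability enters through the following G\aa rding inequality.

\begin{lemma}\label{lem:garding}
If $K$ is stable, then $\int_\Sigma fL^K_tf\de\mu_t\ge-C_Dh\int_\Sigma f^2\de\mu_t$ for all $f\in L^2(\Sigma)$.
\end{lemma}
\begin{proof}
Let $Q(f):=\iint K(y_{pq})(f(p)-f(q))^2\de\mu_t\de\mu_t$, and let $\|\cdot\|$ be the norm of $L^2(\mu_t)$. If $\zeta_i$ are smooth functions with $\sum_i\zeta_i^2=1$, then
\begin{align*}
Q(f)-\int fL_t^Kf\de\mu_t&=\iint K(y_{pq})|\nu_p-\nu_q|^2f(p)^2\de\mu_t\de\mu_t,\\
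\sum_iQ(\zeta_if)-Q(f)&=\iint K(y_{pq})\sum_i(\zeta_i(p)-\zeta_i(q))^2f(p)f(q)\de\mu_t\de\mu_t .
\end{align*}
By \eqref{eq:moments}, both right-hand sides are bounded by a constant times $h\|f\|^2$. It is therefore enough to bound $Q(f)$ from below when $f$ is supported in a ball $B(x_0,\eta)$, with $x_0\in\Sigma(t)$ and $\eta$ small but independent of $\ep$.

In $B(x_0,3\eta)$ the hypersurface is a graph of slope $O_D(\eta)$ over its tangent plane $e^\perp$ at $x_0$. If $\ep z$ and $\ep z'$ are the projections of $p_t$ and $q_t$, then \eqref{eq:symbol} gives
\[
K(y_{pq})\de\mu_t\de\mu_t\ge(K-C_D\eta\,\omega)(z-z')\de z\de z' .
\]
Pairs with one point outside this graph contribute $O_D(h\eta^{-2})\|f\|^2$, both on $\Sigma(t)$ and on $e^\perp$. Hence
\[
Q(f)\ge\int_{e^\perp}\int_{e^\perp}(K-C_D\eta\,\omega)(z-z')(f(z)-f(z'))^2\de z\de z'-C_Dh\eta^{-2}\|f\|^2 .
\]
For small $\eta$ the double integral is nonnegative, by Plancherel's theorem and Lemma \ref{lem:stable}.
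\end{proof}

\section{Weak solutions, barriers, and level-set flow}\label{sec:weak}

All initial data satisfy
\begin{equation}\label{eq:datum}
u_0\colon\Rd\to[-1,1]\text{ is Lipschitz and equals $-1$ outside a compact set.}
\end{equation}
We use the notion of solution due to Barles, Cardaliaguet, Ley, and Monneau \cite{BCLM}.

\begin{definition}
A continuous function $u_\ep$ on $[0,+\infty)\times\Rd$ is a \emph{weak solution} to \eqref{eq:epsflow} if there is a Borel function $\chi$, with $\one_{\{u_\ep>0\}}\le\chi\le\one_{\{u_\ep\ge0\}}$, such that $u_\ep$ is a viscosity solution to
\begin{equation}\label{eq:eikonal}
\partial_tu_\ep=c_\ep|\nabla u_\ep|,\qquad c_\ep(t,\cdot):=\frac1{\ep\sigma_\ep}K_\ep*(2\chi(t,\cdot)-1).
\end{equation}
\end{definition}

The velocity $c_\ep$ is bounded, Lipschitz in $x$, and measurable in $t$, so viscosity solutions are meant in the $L^1$ sense of \cite{Ish}. A weak solution exists for every datum \eqref{eq:datum}, see \cite{BCLM}. It satisfies $|u_\ep|\le1$ and, on bounded time intervals, it is constant outside a compact set. Once $c_\ep$ is regarded as given, \eqref{eq:eikonal} is a local equation and has a comparison principle \cite{Ish,BCLM}. We only need the following case: a bounded Lipschitz function $\phi$, with $\nabla\phi$ uniformly continuous and $\partial_t\phi\ge c_\ep|\nabla\phi|$ a.e., stays above $u_\ep$ if it starts above it.

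\begin{lemma}\label{lem:barrier}
Let $u_\ep$ be a weak solution and $D$ a smooth evolution on $[t_0,t_1]$. Let $w$ be Lipschitz in $t$ with values in $C^1(\Sigma)$, with $|w|\le1$. Set $C_1:=1+2\|K\|_{L^1}$ and
\[
\mathcal R[w](t,p):=\ep\sigma_\ep V+h\,\partial_tw-K_\ep*(2\chi(t,\cdot)-1)(p_t+\ep w\nu_p).
\]
Assume that for some $\kappa>0$, for a.e.\ $t$ and all $p$,
\begin{equation}\label{eq:super}
\mathcal R[w]\ge C_1\big(w^2+\ep^2|\nabla w|^2\big)+\kappa .
\end{equation}
If the inclusion $\{u_\ep(t,\cdot)\ge0\}\subset\inter D_w(t)$ holds at $t_0$, then it holds on $[t_0,t_1]$. If \eqref{eq:super} holds for $-\mathcal R[w]$ instead, the same is true of the inclusion $D_w(t)\subset\{u_\ep(t,\cdot)>0\}$.
\end{lemma}
\begin{proof}
Near $\Sigma(t)$, let $\mathsf d(t,x)$ be the signed distance, positive outside $D(t)$, and let $\pi(t,x)\in\Sigma$ be the label of the nearest point. Put $\phi:=\ep w(t,\pi)-\mathsf d$. On $\{\phi=0\}=\partial D_w$ we have $\partial_t\mathsf d=-V$ and $|\partial_t\pi|\le C_D\ep|w|$. Hence, for small $\ep$,
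\[
|\ep\sigma_\ep\partial_t\phi-\ep\sigma_\ep V-h\,\partial_tw|\le w^2+\ep^2|\nabla w|^2,\qquad1\le|\nabla\phi|\le1+2\ep^2|\nabla w|^2 .
\]
Since $\ep\sigma_\ep|c_\ep|\le\|K\|_{L^1}$, we get $\ep\sigma_\ep(\partial_t\phi-c_\ep|\nabla\phi|)\ge\kappa$ on $\{\phi=0\}$. The left-hand side is continuous in $x$, uniformly in $t$, so it is nonnegative on $\{|\phi|\le\eta\}$ for some $\eta>0$. After reducing $\eta$, we have $u_\ep(t_0,\cdot)\le-\eta$ outside $D_w(t_0)$ and on $\{|\phi(t_0,\cdot)|\le\eta\}$.

Let $\Theta$ be smooth and nondecreasing, with $\Theta=-\eta$ on $(-\infty,0]$ and $\Theta=1$ on $[\eta,+\infty)$. Then $\Theta(\phi)$, extended by constants, is a supersolution to \eqref{eq:eikonal} that lies above $u_\ep$ at time $t_0$. Thus $u_\ep(t,\cdot)\le-\eta$ outside $\inter D_w(t)$. For the second statement we apply the first to $-u_\ep$, $1-\chi$, $-w$, and the closure of the complement of $D$.
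\end{proof}

We turn to the limit problem, assuming that $M_K\ge0$. A bounded upper semicontinuous function $v$ is a viscosity subsolution to the equation in \eqref{eq:levelset} if and only if the following holds, see \cite{BG,Giga}. Whenever $\psi$ is smooth and $v-\psi$ has a strict local maximum at a point with $t>0$, at that point
\begin{equation}\label{eq:visc}
\begin{cases}\partial_t\psi\le\tr\big(M_K(\nabla\psi/|\nabla\psi|)\nabla^2\psi\big)&\text{if }\nabla\psi\ne0,\\
\partial_t\psi\le0&\text{if }\nabla\psi=0\text{ and }\nabla^2\psi=0.\end{cases}
\end{equation}

\begin{theorem}[\cite{CGG,BSS}]\label{thm:BSS}
If $u_0$ is bounded and uniformly continuous, \eqref{eq:levelset} has a unique bounded, uniformly continuous viscosity solution $u$. If $F\subset[0,+\infty)\times\Rd$ is closed, $\one_F$ is a viscosity subsolution, and the slice $F(0)$ is contained in $\{u_0\ge0\}$, then $F\subset\{u\ge0\}$.
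\end{theorem}

A smooth evolution is a \emph{strict supersolution} to \eqref{eq:limflow} if $V+H_0>0$ on $\Sigma(t)$ for all $t\in[t_0,t_1]$. An example is
\begin{equation}\label{eq:balls}
D(t)=\Rd\setminus B\Big(x,\sqrt{r^2-2\bar M(t-t_0)}\Big),\qquad\bar M:=1+\max_{\Sd}\tr M_K,
\end{equation}
as long as the radius is positive.

\section{Expansion of the rescaled nonlocal curvatures}\label{sec:exp}

The difference $H_\ep-H_0$ is of order $\lambda_\ep$, whereas Lemma \ref{lem:lin} only handles displacements smaller than $\ep$. In this section we correct the limit flow so that it solves \eqref{eq:epsflow} up to any power of $\ep$. All constants here may depend on $D$, but not on $\ep$.

Let $D$ be a smooth evolution on $[0,T]$, and fix $\alpha\in(0,1)$. Let $X_k$ be the space of continuous functions on $[0,T]\times\Sigma$ for which $\|v\|_k:=\sup_t\|v(t,\cdot)\|_{C^{k,\alpha}(\Sigma)}$ is finite. For small $v\in X_2$, we denote by $H_\ep[v]$ and $H_0[v]$ the curvatures of the set bounded by $\{p_t+v(t,p)\nu_p:p\in\Sigma\}$, seen as functions of $(t,p)$.

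\begin{proposition}\label{prop:split}
Let $\theta=s$ if $s>0$, and let $\theta\in(0,1)$ be arbitrary if $s=0$. We can write $H_\ep[v]-H_0[v]=P_\ep(v)+R_\ep(v)$, with $P_\ep=0$ if $s>0$, so that for every $k\ge0$ the following holds in a neighbourhood of $v=0$ independent of $\ep$.
\begin{enumerate}
\item The map $R_\ep\colon X_{k+3}\to X_k$ and its derivative are $O(\ep^\theta)$.
\item The map $P_\ep\colon X_{k+2}\to X_k$ has bounded first and second derivatives, and $\|P_\ep(0)\|_k=O(\lambda_\ep)$.
\item If $Z$ is a product of $k$ smooth vector fields on $\Sigma$, then
\[
\|ZP_\ep'(0)f\|_0\le C_*\theta\|Zf\|_2+C_Z\lambda_\ep\|f\|_{k+2}+C_Z\|f\|_{k+1},
\]
where $C_*$ is independent of $k$, $Z$, and $\theta$. The last term is absent if $k=0$.
\end{enumerate}
In particular, $|H_\ep-H_0|\le C_D\lambda_\ep$ on $\Sigma(t)$, uniformly in $t$.
\end{proposition}
\begin{proof}
For $R>0$ and $A\ne0$ we set
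\[
\Gamma_R(A):=R\int_R^\infty K(\tau A)\tau^{d-1}\de\tau .
\]
On compact subsets of $\Rd\setminus\{0\}$, this function and its derivatives are $O(\min\{R,R^{-s}\})$. If $s>0$, then $\int_0^\infty\Gamma_R(A)\de R/R=\int_0^\infty K(\tau A)\tau^d\de\tau=:\Gamma_*(A)$. If $s=0$, then $\Gamma_R=\Gamma_*+O(R^{-s'})$ for $R\ge1$, with $\Gamma_*:=K_\infty$. Let $\zeta$ be a cutoff function that equals $1$ near $0$ and has small support in $[0,1)$. In both cases,
\begin{equation}\label{eq:Gamma}
\frac1{\sigma_\ep}\int_0^\infty\zeta(r)\Gamma_{r/\ep}\frac{\mathrm dr}r=\Gamma_*+O(\lambda_\ep)\qquad\text{in }C^\infty_{\rm loc}(\Rd\setminus\{0\}).
\end{equation}

Away from the origin, $\operatorname{div}(x\,\Gamma_1(x))=-K(x)$. We apply the divergence theorem in $E\setminus B(x,r)$ and let $r\to0$. As $K$ is even, the small hemisphere contributes $\frac12\int K$. After scaling we obtain, for smooth $E$ and $x\in\partial E$,
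\begin{equation}\label{eq:bdry}
H_\ep(E,x)=\frac2{\sigma_\ep}\int_{\partial E}\Gamma_{1/\ep}(x'-x)\,(x'-x)\cdot\nu(x')\de\Hn(x').
\end{equation}

By a partition of unity in $p$, it is enough to define $P_\ep$ and $R_\ep$ in a chart. Let $y\mapsto Y(y)$ be the parametrization $p_t+v\nu_p$ in that chart, and let $\mathsf n$ be its outer normal multiplied by the area element. For $\vartheta\in\mathbb S^{n-1}$ put
\[
A_r:=\int_0^1\partial_\vartheta Y(y+\tau r\vartheta)\de\tau,\qquad Q_r:=-2\,\mathsf n(y+r\vartheta)\cdot\int_0^1\tau\,\partial^2_\vartheta Y(y+\tau r\vartheta)\de\tau .
\]
By Taylor's formula, $Y(y+r\vartheta)-Y(y)=rA_r$ and $2rA_r\cdot\mathsf n(y+r\vartheta)=r^2Q_r$. Since $\Gamma_{1/\ep}(rA)=r^{-d-1}\Gamma_{r/\ep}(A)$, polar coordinates in \eqref{eq:bdry} and \eqref{eq:MK} give
\begin{align*}
H_\ep[v]&=\frac1{\sigma_\ep}\int_{\mathbb S^{n-1}}\int_0^\infty\zeta(r)\Gamma_{r/\ep}(A_r)Q_r\frac{\mathrm dr}r\de\vartheta+\lambda_\ep B_\ep(v),\\
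H_0[v]&=\int_{\mathbb S^{n-1}}\Gamma_*(A_0)Q_0\de\vartheta .
\end{align*}
Here $B_\ep$ stands for any map $X_{k+2}\to X_k$ that is bounded, with its derivatives, uniformly in $\ep$. In the first line it accounts for the points $x'$ far from $x$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:diff}
H_\ep[v]-H_0[v]=\frac1{\sigma_\ep}\int_{\mathbb S^{n-1}}\int_0^\infty\zeta(r)I_r(v)\frac{\mathrm dr}r\de\vartheta+\lambda_\ep B_\ep(v),
\end{equation}
where $I_r:=\Gamma_{r/\ep}(A_r)Q_r-\Gamma_{r/\ep}(A_0)Q_0$.

The map $I_r$ is built from products, translations, and compositions with smooth functions. Thus $I_r$ and its derivatives are $O((\ep/r)^s)$ as maps $X_{k+2}\to X_k$. They are $O(r(\ep/r)^s)$ as maps $X_{k+3}\to X_k$, because a translation of length $r$ differs from the identity by $O(r)$ from $C^{k+1,\alpha}$ to $C^{k,\alpha}$. If $s>0$, we let $R_\ep$ be the whole of \eqref{eq:diff}. If $s=0$, we let $R_\ep$ be the part of the integral where $r<\ep^\theta$, and $P_\ep$ the rest. This proves \textit{(i)} and \textit{(ii)}.

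For \textit{(iii)}, note that $I_r'(0)f$ is a sum of terms $b(t,y)\,\partial^\beta f(y+\tau r\vartheta)$, possibly averaged over $\tau\in[0,1]$, with $|\beta|\le2$ and $b$ smooth with uniform bounds. Therefore $ZI_r'(0)f-I_r'(0)Zf$ consists of two kinds of terms. Those of the first kind contain at most $k+1$ derivatives of $f$. The others contain $k+2$ derivatives, multiplied by the difference between the values of a coefficient of $Z$ at $y$ and at $y+\tau r\vartheta$, which is $O(r)$. We conclude because, for $s=0$, $\sigma_\ep^{-1}\int_{\ep^\theta}^1\mathrm dr/r=\theta$ and $\sigma_\ep^{-1}\int_0^1\mathrm dr=\lambda_\ep$.
\end{proof}

\begin{proposition}\label{prop:approx}
Assume that $M_K(e)>0$ on $e^\perp$ for all $e$, and that $D$ solves \eqref{eq:limflow}. For all $N$ and $k$, and for small $\ep$, there is $v^\ep$ with $v^\ep(0,\cdot)=0$ and $\|v^\ep\|_{C^k([0,T]\times\Sigma)}\le C\lambda_\ep$, whose normal graph satisfies $|V+H_\ep|\le\ep^N$.
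\end{proposition}
\begin{proof}
Let $V[v]$ and $\nu[v]$ be the velocity and the normal of the graph of $v$, and let $\mathsf m(v):=(\nu[v]\cdot\nu)^{-1}$. Then $\mathsf m(v)(V[v]+H_0[v])=\partial_tv-\mathcal G(v)$, where $\mathcal G$ is a quasilinear operator of second order, $\mathcal G(0)=0$, and $\mathcal G'(0)$ is uniformly elliptic. Since $\mathsf m(0)=1$ and $\mathsf m'(0)=0$, we may absorb $\mathsf m$ in $P_\ep$ and $R_\ep$ without affecting Proposition \ref{prop:split}. Equation \eqref{eq:epsflow} becomes
\begin{equation}\label{eq:graph}
\partial_tv-\mathcal G(v)+P_\ep(v)=-R_\ep(v),\qquad v(0,\cdot)=0 .
\end{equation}

With zero initial datum, the equation $(\partial_t-\mathcal G'(0))f=F$ has a unique solution $f\in X_{k+2}$ for each $F\in X_k$, and $\|f\|_2\le C_S\|F\|_0$. These are the Schauder estimates for data that are H\"older continuous in space only \cite[Section 5.1]{Lun}. If $s=0$, we fix $\theta$ so that $C_SC_*\theta\le\frac12$. Let $\mathcal L_\ep:=\partial_t-\mathcal G'(0)+P_\ep'(0)$. We apply the Schauder estimate to $Zf$ and use \textit{(iii)} to get
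\[
\|Zf\|_2\le C_Z\big(\|\mathcal L_\ep f\|_k+\lambda_\ep\|f\|_{k+2}+\|f\|_{k+1}\big),
\]
without the last term if $k=0$. We sum over products of vector fields from a finite spanning family. Induction on $k$ then gives $\|f\|_{k+2}\le C_k\|\mathcal L_\ep f\|_k$ for $\ep$ small, depending on $k$. The same bound holds when $P_\ep'(0)$ is multiplied by a number in $[0,1]$, so $\mathcal L_\ep$ is invertible by the continuity method.

By \textit{(ii)} and the contraction principle, for small $\ep$ and small $F\in X_k$ the problem $\partial_tv-\mathcal G(v)+P_\ep(v)=F$, $v(0,\cdot)=0$, has a unique small solution $S(F)\in X_{k+2}$. The map $S$ is Lipschitz uniformly in $\ep$, and $\|S(0)\|_{k+2}\le C_k\lambda_\ep$. We define $v_0:=S(0)$ and $v_{j+1}:=S(-R_\ep(v_j))$. By \textit{(i)} and induction on $j$,
\[
\|v_j\|_k\le C_{j,k}\lambda_\ep,\qquad\|v_{j+1}-v_j\|_k\le C_{j,k}\,\ep^{(j+1)\theta}
\]
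for all $j$ and $k$, and for $\ep$ small depending on them. The function $v_{j+1}$ solves \eqref{eq:graph} up to the error $R_\ep(v_{j+1})-R_\ep(v_j)=O(\ep^{(j+2)\theta})$, and we take $j>N/\theta$. The bounds on the time derivatives follow by differentiating the equations for $v_0,\dots,v_{j+1}$, since all the maps in \eqref{eq:diff} depend smoothly on $t$ with the same estimates.
\end{proof}

\section{Convergence to smooth solutions of the limit problem}\label{sec:smooth}

We trap the front of a weak solution in a very thin strip, whose position is driven by the solution itself and is controlled in $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $b:=\ep^{n+5}$. Proposition \ref{prop:approx} provides an evolution $D(t)$ with $D(0)=E(0)$ and $|V+H_\ep|\le b$, whose boundary is a normal graph of height $O(\lambda_\ep)$ over $\partial E(t)$. Although $D$ depends on $\ep$, the constants $C_D$ do not. By \eqref{eq:stable}, $k_t\ge k_0$ for some $k_0>0$ independent of $\ep$. We set
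\[
g(t,q):=\int_{-1}^1\big(\chi(t,\cdot)-\one_{D(t)}\big)(q_t+\ep\rho\nu_q)\de\rho,
\]
and for each $p$ we solve the ordinary differential equation
\begin{equation}\label{eq:ode}
h\,\partial_tw+k_tw=\cK_tg,\qquad w(0,\cdot)=0 .
\end{equation}
The function $w$ is Lipschitz in $t$ with values in $C^1(\Sigma)$. The conditions
\begin{equation}\label{eq:strip}
\|w(t,\cdot)\|_\infty<\tfrac12,\qquad D_{w-b}(t)\subset\{u_\ep(t,\cdot)>0\},\qquad\{u_\ep(t,\cdot)\ge0\}\subset\inter D_{w+b}(t)
\end{equation}
hold at $t=0$ and are open in $t$. They imply the theorem if they hold on $[0,T]$. Suppose that $t_*$ is the first time at which they fail.

\smallskip\noindent\textbf{Step 1: estimate of $w$.}
For $t<t_*$ we have $|g-w|\le b$, whence $h\,\partial_tw+L_t^Kw=\cK_t(g-w)=O(b)$. Let $\|\cdot\|$ be the norm of $L^2(\Sigma(t),\Hn)$. By Lemma \ref{lem:garding},
\[
\frac{\mathrm d}{\mathrm dt}\|w\|^2\le C_D\|w\|^2+C_D\frac bh\|w\|,
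\]
so that $\|w\|+\|g\|\le C_Db/h$. The Cauchy--Schwarz inequality gives $|\cK_tg|+\ep|\nabla\cK_tg|\le C_D\ep^{-n/2}b/h$. We insert this in \eqref{eq:ode} and in its derivative with respect to $p$, and we use $k_t\ge k_0$ and $\ep|\nabla k_t|\le C_D$. Since $h\ge\ep^2$, we obtain
\[
W:=b+\sup_{[0,t_*]\times\Sigma}\big(|w|+\ep|\nabla w|\big)\le C_D\,\ep^{-n/2-2}\,b,\qquad\text{hence}\quad W^2\le C_D\,\ep b .
\]

\smallskip\noindent\textbf{Step 2: the sides of the strip are barriers.}
Lemma \ref{lem:lin} with $r=w\pm b$ and \eqref{eq:ode} give, for a.e.\ $t<t_*$,
\[
\mathcal R[w\pm b]=\ep\sigma_\ep(V+H_\ep)\pm k_tb+O(W^2)=\pm k_tb+o(b).
\]
The quadratic term in \eqref{eq:super} is also $O(W^2)$. Thus Lemma \ref{lem:barrier} applies on $[0,t_*]$ to both sides, with $\kappa=k_0b/2$. Together with Step 1, it shows that \eqref{eq:strip} holds at $t_*$, a contradiction.
\end{proof}

\section{Barriers with memory for the rescaled problems}\label{sec:memory}

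Let $K$ and $J$ be as in Theorem \ref{thm:global}. Multiplying the kernel by a positive constant only changes the unit of time in \eqref{eq:epsflow} and \eqref{eq:limflow}. We therefore work with
\[
K^\delta:=J+\delta K,\qquad\delta:=1/\gamma\le1 .
\]
The symbols $H_\ep$, $H_0$, and $\mathcal R$ now refer to $K^\delta$, and the constants $C$ depend on $K$ and $J$ but not on $\delta$. For small $\delta$ we have $M_{K^\delta}(e)>0$ on $e^\perp$. This follows from $M_J>0$ if $s>0$, and from \eqref{eq:tail} if $s=0$. We set $R:=R_0+1$.

We first solve a problem on hyperplanes. It expresses the fact that the diffusion generated by
\[
L_ef(z):=2\int_{e^\perp}J(y)\big(f(z)-f(z-y)\big)\de y
\]
makes each slice of $K$ positive in finite time.

\begin{lemma}\label{lem:cell}
There exist $\tau_0,c_0>0$ and smooth functions $\Phi=\Phi_{e,\rho}$ on $[0,\tau_0]\times e^\perp$, depending continuously on $(e,\rho)\in\Sd\times[-R,R]$, such that
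\[
\Phi(0,z)=2K(z-\rho e)-c_0\,\omega(z),\qquad\partial_\tau\Phi+L_e\Phi=-c_0\,\omega,\qquad\Phi(\tau_0,\cdot)\ge0,
\]
and $|\Phi|+|\nabla\Phi|\le C\omega$.
\end{lemma}
\begin{proof}
The parameters range in a compact set, and all the estimates below are uniform in them. Let $f(z):=2K(z-\rho e)$. We claim that
\begin{equation}\label{eq:eventual}
e^{-\tau_0L_e}f\ge c\,\omega\qquad\text{for some }\tau_0,c>0 .
\end{equation}
Since $J$ has compact support, $L_e$ is bounded for the norm $\sup(|f|+|\nabla f|)/\omega$. Given the claim, it therefore suffices to take $c_0$ small and
\[
\Phi(\tau):=e^{-\tau L_e}(f-c_0\omega)-c_0\int_0^\tau e^{-\tau'L_e}\omega\de\tau' .
\]

To prove \eqref{eq:eventual}, we multiply $f-c_1\omega$, with $c_1>0$ small, by a cutoff function that equals $1$ on a large ball. By \eqref{eq:radon} and \eqref{eq:tail}, this gives $f_0\in C_c^\infty(e^\perp)$ with $f\ge f_0+c_1\omega$ and $\int f_0>0$. We estimate $e^{-\tau L_e}f_0$ by Cram\'er's exponential change of measure. Define the entire functions
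\[
\Lambda(\eta):=2\int_{e^\perp}J(y)(e^{\eta\cdot y}-1)\de y,\qquad F(\eta):=\int_{e^\perp}f_0(y)e^{\eta\cdot y}\de y .
\]
The operator $e^{-\tau L_e}$ is the convolution with a probability measure whose Laplace transform is $e^{\tau\Lambda}$. Fix $\eta_0>0$ such that $F(\eta)\ge F(0)/2$ for real $|\eta|\le\eta_0$. We have $\nabla\Lambda(0)=0$ and $\nabla^2\Lambda>0$. Hence there is $c_2>0$ such that every $z$ with $|z|\le c_2\tau$ equals $\tau\nabla\Lambda(\eta)$ for some $|\eta|\le\eta_0$. For such $z$, Fourier inversion gives
\[
e^{\eta\cdot z-\tau\Lambda(\eta)}\,e^{-\tau L_e}f_0(z)=\frac1{(2\pi)^n}\int_{e^\perp}e^{\tau[\Lambda(\eta+i\xi)-\Lambda(\eta)-i\xi\cdot\nabla\Lambda(\eta)]}F(\eta+i\xi)\de\xi .
\]
The real part of the square bracket is
\[
-2\int_{e^\perp}J(y)e^{\eta\cdot y}\big(1-\cos(\xi\cdot y)\big)\de y\le-c\min\{|\xi|^2,1\},
\]
and $F(\eta+i\xi)$ decays rapidly in $\xi$. So the region $|\xi|\ge1$ gives an exponentially small contribution. In the rest we substitute $\xi/\sqrt\tau$ for $\xi$ and use dominated convergence. It follows that $\tau^{n/2}$ times the right-hand side converges, uniformly in $\eta$, to $F(\eta)\det(2\pi\nabla^2\Lambda(\eta))^{-1/2}>0$. Thus, for large $\tau$, we have $e^{-\tau L_e}f_0\ge0$ on $\{|z|\le c_2\tau\}$, and there
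\[
e^{-\tau L_e}f\ge c_1e^{-\tau L_e}\omega\ge c_1\exp\Big(-2\tau\int_{e^\perp}J\Big)\,\omega .
\]

Now let $|z|\ge c_2\tau$. For $|\eta|\le\eta_0$ we have $|e^{-\tau L_e}f_0(z)|\le Ce^{\tau\Lambda(\eta)-\eta\cdot z}$ and $\Lambda(\eta)\le C|\eta|^2$. Choosing for $\eta$ a small fixed multiple of $z/|z|$, we get $|e^{-\tau L_e}f_0(z)|\le Ce^{-c|z|}$. By Chebyshev's inequality, for large $\tau$ the probability measure above has mass at least $\frac12$ in $B(0,c_2\tau)$. Therefore $e^{-\tau L_e}\omega(z)\ge\frac12\omega(2z)$, and
\[
e^{-\tau L_e}f(z)\ge\frac{c_1}2\omega(2z)-Ce^{-c|z|}\ge\frac{c_1}4\omega(2z)
\]
if $\tau$ is large. This proves \eqref{eq:eventual}.
\end{proof}

The next result replaces the comparison principle. It is essential that $\delta_0$ does not depend on $D$.

\begin{proposition}\label{prop:memory}
There exists $\delta_0=\delta_0(K,J)>0$ with the following property. Let $\delta\le\delta_0$, and let $D$ be a strict supersolution to \eqref{eq:limflow} on $[t_0,t_1]$. If $\ep$ is small enough, every weak solution with $\{u_\ep(t_0,\cdot)\ge0\}\subset\inter D(t_0)$ satisfies
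\[
\{u_\ep(t,\cdot)\ge0\}\subset\{x:\dist(x,D(t))\le\ep\}\qquad\text{for all }t\in[t_0,t_1].
\]
\end{proposition}
\begin{proof}
We take $\ep$ so small that $\tau_0h\le\ep$.

\smallskip\noindent\textbf{Step 1: transfer of $\Phi$ to the hypersurface.}
Choose $r_0>0$ such that, for all $t$ and $q$, the set $\Sigma(t)\cap B(q_t,2r_0)$ is a graph of slope at most $1$ over the tangent plane at $q_t$. Let $\zeta$ be a cutoff function that equals $1$ on $[0,r_0/2]$ and $0$ on $[r_0,+\infty)$. Fix a time $t'$, a point $q$, and $|\rho|\le R$. In this step $y_{pq}$ and $e:=\nu_q$ are evaluated at time $t'$, and $z_p$ is the projection of $y_{pq}$ on $e^\perp$. We define
\[
\Psi(\tau,p)=\Psi(\tau,p;t',q,\rho):=\zeta(|p_{t'}-q_{t'}|)\,\Phi_{e,\rho}(\tau,z_p).
\]
Clearly $\Psi(\tau_0,\cdot)\ge0$ and
\begin{equation}\label{eq:Psi0}
|\Psi|+|\partial_\tau\Psi|+\ep|\nabla_p\Psi|+\ep|\nabla_p\partial_\tau\Psi|\le C\omega(y_{pq}).
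\end{equation}
Let $\mathcal E_{pq}:=C_D(\ep+|p_{t'}-q_{t'}|)$. We claim that, for $|t-t'|\le\ep$,
\begin{align}
\Psi(0,p)&\le2K(y_{pq}-\rho\nu_q)-(c_0-\mathcal E_{pq})\,\omega(y_{pq}),\label{eq:Psi1}\\
\partial_\tau\Psi+L^J_t\Psi&\le-(c_0-\mathcal E_{pq})\,\omega(y_{pq}).\label{eq:Psi2}
\end{align}
If $|p_{t'}-q_{t'}|\ge r_0/4$, these hold for large $C_D$, since all the terms without $\mathcal E_{pq}$ are $O(\omega(y_{pq}))$. Otherwise the cutoff equals $1$ near $p$, and $y_{pq}=z_p+O_D(\ep|z_p|^2)e$. Then \eqref{eq:Psi1} follows from \eqref{eq:symbol} with $k=1$ and from $\omega(z_p)\ge\omega(y_{pq})$. As for \eqref{eq:Psi2}, the integrals defining $L_t^J\Psi(p)$ only involve points $p'$ within distance $C\ep$ of $p$. For those points,
\[
\frac{p_t-p'_t}\ep=z_p-z_{p'}+O(\mathcal E_{pq}),\quad\mathrm d\mu_t(p')=(1+O(\mathcal E_{pq}))\de z_{p'},\quad\nu_p\cdot\nu_{p'}=1+O(\mathcal E_{pq}).
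\]
Hence $L_t^J\Psi(p)=L_e\Phi(z_p)+O(\mathcal E_{pq})\omega(y_{pq})$, and Lemma \ref{lem:cell} gives \eqref{eq:Psi2} after enlarging $C_D$.

\smallskip\noindent\textbf{Step 2: definition of the barrier.}
Given a continuous function $w$ on $[t_0,t_1]\times\Sigma$, we measure the gap between $D_w$ and the solution by
\[
a(t,q,\rho):=\one_{\{\rho<w(t,q)\}}\big(1-\chi(t,q_t+\ep\rho\nu_q)\big)\in[0,1],\qquad\bar a(t,q):=\int_{-R}^Ra(t,q,\rho)\de\rho .
\]
Terms that involve times before $t_0$ are understood to be zero. We require that
\begin{equation}\label{eq:w}
w(t,p)=-\frac\delta h\int_{t-\tau_0h}^t\int_\Sigma\int_{-R}^R\Psi\Big(\frac{t-t'}h,p;t',q,\rho\Big)\,a(t',q,\rho)\de\rho\de\mu_{t'}(q)\de t' .
\end{equation}
If $a_1$ and $a_2$ correspond to $w_1$ and $w_2$, then $\int|a_1-a_2|\de\rho\le|w_1-w_2|$. By \eqref{eq:Psi0} and \eqref{eq:moments}, the right-hand side of \eqref{eq:w} is thus a $C\delta$-Lipschitz function of $w$ in the uniform norm. For small $\delta_0$ there is a unique fixed point $w$. It vanishes at $t_0$, and by \eqref{eq:Psi0} it is Lipschitz in $t$ with values in $C^1(\Sigma)$.

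We shall compare all errors with the nonnegative quantity
\[
G(t,\cdot):=\Omega_t\bar a(t,\cdot)+\frac1h\int_{t-\tau_0h}^t\Omega_{t'}\bar a(t',\cdot)\de t' .
\]
By \eqref{eq:moments}, \eqref{eq:subconv}, and \eqref{eq:Psi0},
\begin{equation}\label{eq:G}
G\le C,\qquad|w|+\ep|\nabla w|+\Omega_t|w|\le C\delta G .
\end{equation}
In particular, $|w|\le C\delta\le1$ if $\delta_0$ is small.

\smallskip\noindent\textbf{Step 3: the velocity of the barrier.}
We set
\[
\mathcal A(t,p):=2\int_\Sigma\int_{-R}^RK(y_{pq}-\rho\nu_q)\,a(t,q,\rho)\de\rho\de\mu_t(q).
\]
We apply $h\,\partial_t+L_t^J$ to \eqref{eq:w} and use that $a\ge0$. The upper endpoint of the time integral is estimated by \eqref{eq:Psi1}, and the integrand by \eqref{eq:Psi2}. The lower endpoint gives a nonnegative term, because $\Psi(\tau_0,\cdot)\ge0$. By Young's inequality, $\mathcal E_{pq}\le c_0/2+C_D|p_{t'}-q_{t'}|^2$ for small $\ep$. The second summand contributes at most $C_Dh$, by \eqref{eq:moments} and $\bar a\le2R$. Altogether, for a.e.\ $t$,
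\begin{equation}\label{eq:speed}
h\,\partial_tw+L^J_tw\ge-\delta\mathcal A+\frac{c_0}2\,\delta G-C_Dh .
\end{equation}

\smallskip\noindent\textbf{Step 4: the force on the barrier.}
Let $t$ be a time at which
\begin{equation}\label{eq:incl}
\{u_\ep(t,\cdot)\ge0\}\subset\inter D_w(t),
\end{equation}
and let $x:=p_t+\ep w\nu_p$. We write $2\chi-1=\tilde\chi_{D_w}-2(\one_{D_w}-\chi)$. We apply Lemma \ref{lem:lin} to $\one_{D_w}$, for which $g=w$, $g^*=|w|$, and $W=C\delta$. Since $L_t^{K^\delta}=L_t^J+\delta L_t^K$, \eqref{eq:G} gives
\begin{equation}\label{eq:force1}
K^\delta_\ep*\tilde\chi_{D_w}(x)\le-\ep\sigma_\ep H_\ep(D(t),p_t)-L_t^Jw+C\delta^2G .
\end{equation}
By \eqref{eq:incl}, the function $\one_{D_w}-\chi$ is nonnegative, and it equals $a$ a.e.\ within distance $\ep R$ of $\Sigma(t)$. All the other points are at distance at least $\ep R_0$ from $x$, where $K_\ep\ge0$. We use $K^\delta\ge\delta K$, discard those points, and apply \eqref{eq:tube} with $r=w=O(\delta)$. This yields
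\begin{equation}\label{eq:force2}
2K_\ep^\delta*(\one_{D_w}-\chi)(x)\ge\delta\mathcal A-\delta(C\delta+C_D\ep)G .
\end{equation}

\smallskip\noindent\textbf{Step 5: conclusion.}
When we combine \eqref{eq:speed}, \eqref{eq:force1}, and \eqref{eq:force2}, the terms $L_t^Jw$ and $\mathcal A$, whose signs are unknown, cancel. Moreover, $w^2+\ep^2|\nabla w|^2\le C\delta^2G$ by \eqref{eq:G}. Thus, at almost every time at which \eqref{eq:incl} holds,
\[
\mathcal R[w]-C_1\big(w^2+\ep^2|\nabla w|^2\big)\ge\ep\sigma_\ep\big(V+H_\ep-C_D\ep\big)+\delta G\Big(\frac{c_0}2-C\delta-C_D\ep\Big).
\]
The constants $c_0$ and $C$ do not depend on $D$, and we fix $\delta_0$ so that $C\delta_0\le c_0/4$. For small $\ep$ the last term is then nonnegative. The first term on the right is bounded below by some $\kappa>0$, because $V+H_0>0$ and $H_\ep\to H_0$ uniformly by Proposition \ref{prop:split}. So \eqref{eq:super} holds.

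Condition \eqref{eq:incl} holds at $t_0$ and is open in $t$. If $t_*$ were the first time at which it fails, Lemma \ref{lem:barrier} on $[t_0,t_*]$ would give a contradiction. Hence \eqref{eq:incl} holds on $[t_0,t_1]$, and the statement follows from $|w|\le1$.
\end{proof}

\section{Convergence to the level-set solution}\label{sec:global}

With Proposition \ref{prop:memory} at hand, we identify the limit by the geometric argument of \cite{BN,BS}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
We take $\gamma_0:=1/\delta_0$ and keep the notation of Section \ref{sec:memory}. Let $\tilde E$ be the closed set of all limits of sequences $(t_j,x_j)$ such that $u_{\ep_j}(t_j,x_j)\ge0$ for some $\ep_j\to0$.

\smallskip\noindent\textbf{Step 1: $\tilde E$ respects strict supersolutions.}
Let $D$ be a strict supersolution on $[t_0,t_1]$ with bounded complement, and let $\tilde E(t_0)\subset\inter D(t_0)$. By compactness, $u_\ep(t_0,\cdot)<0$ outside $\inter D(t_0)$ for small $\ep$. Proposition \ref{prop:memory} then gives
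\begin{equation}\label{eq:inner}
\tilde E(t)\subset D(t)\qquad\text{for }t\in(t_0,t_1).
\end{equation}
If $u_0(x)<0$, then $u_\ep(0,\cdot)<0$ on a fixed closed ball around $x$ for small $\ep$. Proposition \ref{prop:memory} applied to \eqref{eq:balls} shows that $(0,x)\notin\tilde E$. Thus $\tilde E(0)\subset\{u_0\ge0\}$.

\smallskip\noindent\textbf{Step 2: $\one_{\tilde E}$ is a viscosity subsolution.}
Let $\one_{\tilde E}-\psi$ have a strict local maximum at $(\bar t,\bar x)$, with $\bar t>0$ and $\psi(\bar t,\bar x)=0$. If this point is not in $\tilde E$, it is a local minimum of $\psi$, and \eqref{eq:visc} holds. Otherwise, $\psi>0$ at all the other points of $\tilde E$ in a cylinder $[\bar t-r,\bar t+r]\times\bar B$, where $B:=B(\bar x,r)$. Suppose that \eqref{eq:visc} fails.

Assume first that $\nabla\psi=0$, $\nabla^2\psi=0$, and $\partial_t\psi>0$ at $(\bar t,\bar x)$. For small $\tau>0$, Taylor's formula gives $\psi(\bar t-\tau,\cdot)<0$ on the closed ball with centre $\bar x$ and radius $\tau^{2/5}$. This ball is therefore disjoint from $\tilde E(\bar t-\tau)$. Under \eqref{eq:balls} it survives for a time longer than $2\tau$, so \eqref{eq:inner} contradicts $(\bar t,\bar x)\in\tilde E$.

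Assume now that $\nabla\psi(\bar t,\bar x)\ne0$, and set
\[
\tilde\psi(t,x):=\psi(t,x)+A_1\big(1+A_2(t-\bar t)\big)|x-\bar x|^4 .
\]
We choose as $A_1$ a large regular value of $-\psi(\bar t,x)/|x-\bar x|^4$, which exists by Sard's theorem. Then $\tilde\psi(\bar t,\cdot)$ is positive on $\partial B$, and its zero set in $B$ is a compact regular hypersurface through $\bar x$. On this hypersurface $\tilde\psi$ satisfies the strict reverse of the first inequality in \eqref{eq:visc}: near $\bar x$ by continuity, for all $A_2\ge0$, and elsewhere if $A_2$ is large. Hence, for small $\tau,\eta>0$, the sets
\[
D(t):=\Rd\setminus\{x\in B:\tilde\psi(t,x)<\eta\},\qquad|t-\bar t|\le\tau,
\]
form a strict supersolution. If $A_2\tau\le1$, then $\tilde\psi\ge\psi>0$ on the compact set $\tilde E(\bar t-\tau)\cap\bar B$. After reducing $\eta$ we thus have $\tilde E(\bar t-\tau)\subset\inter D(\bar t-\tau)$. Now \eqref{eq:inner} gives $\bar x\in D(\bar t)$, which contradicts $\tilde\psi(\bar t,\bar x)=0$.

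\smallskip\noindent\textbf{Step 3: conclusion.}
By Theorem \ref{thm:BSS}, $\tilde E\subset\{u\ge0\}$. This means that every compact subset of $\{u<0\}$ lies in $\{u_\ep<0\}$ for small $\ep$. The equations are invariant under $(u_\ep,\chi,u)\mapsto(-u_\ep,1-\chi,-u)$, and we have not used the sign of the data at infinity. The statement about $\{u>0\}$ follows.
\end{proof}

We finally show that \eqref{eq:radon} cannot be omitted. Without it, two fronts can bind at a distance of order $\ep$ and travel together at a different speed.

\begin{proposition}\label{prop:counter}
Let $s\in(0,1)$, and let $J$ be a radial core kernel supported in $B(0,1)$. There is a radial kernel $K$, equal to $\omega$ outside a compact set, such that for all large $\gamma$ the kernel $K+\gamma J$ is stable but the conclusion of Theorem \ref{thm:global} fails.
\end{proposition}
\begin{proof}
For radial $K$ we put $\bar K:=K+\gamma J$ and
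\[
\mathsf k(\rho):=\int_{e^\perp}\bar K(z+\rho e)\de z,\quad\mathsf F(\rho):=2\int_\rho^\infty\mathsf k,\quad\mathsf M(\rho):=\int_{e^\perp}\bar K(z+\rho e)|z|^2\de z .
\]
The numbers $\mathsf k(2)$, $\mathsf F(2)$, and $\mathsf M(2)$ do not depend on $\gamma$. They are integrals of the radial profile of $K$ against analytic weights on $(2,+\infty)$, which grow like $r^{d-2}$, $r^{d-1}$, and $r^d$. These weights are linearly independent on $(2,3)$. We can therefore choose $K-\omega$ smooth and supported in $\{2<|x|<3\}$ so that
\[
\mathsf F(2)=0,\qquad\mathsf k(2)=-1,\qquad\mathsf M(2)=1 .
\]
For large $\gamma$, the kernel $\bar K$ is stable by Lemma \ref{lem:stable} applied to $J$, and $\mathsf M(0)=\tr M_{\bar K}>1$.

We first take $\ep=1$. By dominated convergence, as $r\to+\infty$,
\[
\bar K*\tilde\chi_{B(0,r)}((r+\rho)e)=-2\int_0^\rho\mathsf k-\frac{\mathsf M(\rho)+o(1)}r,
\]
locally uniformly in $\rho$. The shell $\{r_1\le|x|\le r_2\}$ has $\tilde\chi=\tilde\chi_{B(0,r_2)}-\tilde\chi_{B(0,r_1)}-1$. Hence, while $\ell:=r_2-r_1$ is bounded and $r:=(r_1+r_2)/2$ is large, the flow \eqref{eq:flow} of the shell is a system of the form
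\[
\dot\ell=-2\mathsf F(\ell)+o(1/r),\qquad\dot r=-\frac{\mathsf M(0)-\mathsf M(\ell)+o(1)}r .
\]
The two spheres are characteristic for \eqref{eq:eikonal}, whose velocity is Lipschitz, so this classical solution defines a weak solution. We start from $r_1=1/\ep$ and $\ell=2$. Since $\mathsf F(2)=0$ and $\mathsf F'(2)=2$, we have $\ell=2+o(1)$ as long as $\ep r$ stays away from $0$. After rescaling space by $\ep$ and time by $\ep^2$, the shells converge to the sphere of radius $\sqrt{1-2(\mathsf M(0)-1)t}$.

The rescaled shells correspond to the data $\max\{-1,\ep-||x|-1-\ep|\}$, which converge uniformly to $u_0:=\max\{-1,-||x|-1|\}$. For this datum, $\{u(t,\cdot)\ge0\}$ is the sphere of radius $\sqrt{1-2\mathsf M(0)t}$. Thus, for small $t>0$, we have $u_\ep\ge0$ at points that converge to a point where $u<0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} N. D. Alikakos, P. W. Bates, X. Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Ration. Mech. Anal. 128 (1994).
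\bibitem{ACM} O. Alvarez, P. Cardaliaguet, R. Monneau, \emph{Existence and uniqueness for dislocation dynamics with nonnegative velocity}, Interfaces Free Bound. 7 (2005).
\bibitem{AHLM} O. Alvarez, P. Hoch, Y. Le Bouar, R. Monneau, \emph{Dislocation dynamics: short-time existence and uniqueness of the solution}, Arch. Ration. Mech. Anal. 181 (2006).
\bibitem{BCLM} G. Barles, P. Cardaliaguet, O. Ley, R. Monneau, \emph{Global existence results and uniqueness for dislocation equations}, SIAM J. Math. Anal. 40 (2008).
\bibitem{BG} G. Barles, C. Georgelin, \emph{A simple proof of convergence for an approximation scheme for computing motions by mean curvature}, SIAM J. Numer. Anal. 32 (1995).
\bibitem{BLM} G. Barles, O. Ley, H. Mitake, \emph{Short time uniqueness results for solutions of nonlocal and non-monotone geometric equations}, arXiv:1005.5597.
\bibitem{BSS} G. Barles, H. M. Soner, P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993).
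\bibitem{BS} G. Barles, P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Ration. Mech. Anal. 141 (1998).
\bibitem{BN} G. Bellettini, M. Novaga, \emph{Comparison results between minimal barriers and viscosity solutions for geometric evolutions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998).
\bibitem{BBC} E. Bonnetier, E. Bretin, A. Chambolle, \emph{Consistency result for a non monotone scheme for anisotropic mean curvature flow}, Interfaces Free Bound. 14 (2012).
\bibitem{CDNP} A. Cesaroni, L. De Luca, M. Novaga, M. Ponsiglione, \emph{Stability results for nonlocal geometric evolutions and limit cases for fractional mean curvature flows}, arXiv:2003.02248.
\bibitem{CP} A. Cesaroni, V. Pagliari, \emph{Convergence of nonlocal geometric flows to anisotropic mean curvature motion}, Discrete Contin. Dyn. Syst. 41 (2021).
\bibitem{CGG} Y.-G. Chen, Y. Giga, S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991).
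\bibitem{CZ} K.-S. Chou, X.-P. Zhu, \emph{The Curve Shortening Problem}, Chapman \& Hall/CRC, 2001.
\bibitem{DFM} F. Da Lio, N. Forcadel, R. Monneau, \emph{Convergence of a non-local eikonal equation to anisotropic mean curvature motion. Application to dislocation dynamics}, J. Eur. Math. Soc. 10 (2008).
\bibitem{DKP} L. De Luca, A. Kubin, M. Ponsiglione, \emph{Convergence of supercritical fractional flows to the mean curvature flow}, arXiv:2102.13041.
\bibitem{dMS} P. de Mottoni, M. Schatzman, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).
\bibitem{FGW} I. Fonseca, J. Ginster, S. Wojtowytsch, \emph{On the motion of curved dislocations in three dimensions: simplified linearized elasticity}, arXiv:2003.07876.
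\bibitem{For} N. Forcadel, \emph{Dislocation dynamics with a mean curvature term: short time existence and uniqueness}, Differential Integral Equations 21 (2008).
\bibitem{Giga} Y. Giga, \emph{Surface Evolution Equations. A Level Set Approach}, Birkh\"auser, 2006.
\bibitem{Ish} H. Ishii, \emph{Hamilton--Jacobi equations with discontinuous Hamiltonians on arbitrary open sets}, Bull. Fac. Sci. Engrg. Chuo Univ. 28 (1985).
\bibitem{LO} T. Laux, F. Otto, \emph{Convergence of the thresholding scheme for multi-phase mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\end{thebibliography}

\end{document}
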